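\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\pr}{pr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\KK}{\mathsf{K}}

\begin{document}

\title{Odd Segal conditions and the reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

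\begin{abstract}
We show that a finitary hereditary length category with duality, in which $2$ is invertible, determines a solution of the reflection equation. The function which counts the symmetric forms on an object is, after an explicit normalization, a universal $K$-matrix for the Drinfeld double of the whole Hall algebra. For quivers with involution this gives a closed formula for the quasi $K$-matrix of a quantum symmetric pair. The result comes from a theorem about higher Segal spaces. For every $k$ we compute the fibres of the lower $(2k-1)$-Segal maps of the $k$-dimensional Waldhausen construction of a hereditary category, and we show that for $k \geq 2$ their non-emptiness characterizes such categories. The cases $k=1,2$ are the counts behind Reineke's integration map and Green's theorem. The Hermitian version of the case $k=2$ gives the $K$-matrix.
\end{abstract}

\maketitle
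\tableofcontents

\section*{Introduction}

The $2$-Segal conditions of Dyckerhoff and Kapranov \cite{DK} and G\'alvez-Carrillo, Kock and Tonks \cite{GKT} explain why Hall algebras are associative. Young \cite{Yrel} introduced relative $2$-Segal spaces to do the same for Hall modules, a principal example being the $\mathcal{R}_{\bullet}$-construction of a category with duality. These conditions hold in every homological dimension. They therefore do not see the feature which connects Hall algebras to quantum groups, namely Green's theorem \cite{Green} that the Hall algebra of a \emph{hereditary} category is a twisted bialgebra. Green's theorem produces a Drinfeld double and, with it, a solution of the Yang--Baxter equation. In this paper we determine which Segal conditions express heredity, and what they produce in the presence of a duality.

The answer to the second question is a solution of the reflection equation
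\[
\RR \, \KK_2 \, \RR^{\omega} \, \KK_1 = \KK_1 \, \RR^{\omega}_{21} \, \KK_2 \, \RR ,
\]
the counterpart of the Yang--Baxter equation for systems with a boundary. Let $\A$ be a finitary hereditary length category with duality in which $2$ is invertible, and put
\[
\Upsilon(M) = \left( \frac{|\Hom(M,M)|}{|\Ext^1(M,M)|} \right)^{1/4} \cdot \# \{ \text{nonsingular symmetric forms on } M \}.
\]
Up to the first factor, this is the pushforward of the constant function along the map which forgets the form on an object of $\mathcal{R}_0(\A)$. We compute the Hall coproduct of $\Upsilon$ in Theorem \ref{thm:coproduct}. We deduce in Theorem \ref{thm:reflection} that $\Upsilon$, multiplied by an explicit function of the weight, solves the reflection equation in all lowest weight modules over the Drinfeld double. The count may be weighted by any character of the Witt group. The theorem applies to quivers with involution, with or without loops, to torsion modules with linking pairings, and to semistable orthogonal and symplectic bundles on curves of any genus.

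Universal $K$-matrices for quantum symmetric Kac--Moody pairs \cite{Kolb} were constructed by Bao and Wang \cite{BW}, Balagovi\'c and Kolb \cite{BK} and Appel and Vlaar \cite{AV}. Their main ingredient, the quasi $K$-matrix, is defined by a recursion whose solvability has to be proved. Corollary \ref{cor:quiver} identifies its inverse, for the pairs attached to quivers with involution, with the component of $\Upsilon$ in the composition algebra. In general the Hall algebra is much larger than the composition algebra, having further cuspidal generators \cite{SVdB}, and to our knowledge no $K$-matrix was known for its double. The parameters of our $K$-matrix are the periods of the cuspidal functions, and all other periods are given by a Wick formula; see Corollary \ref{cor:wick}. Other geometric approaches to symmetric pairs include Li's $K$-matrices for $\sigma$-quiver varieties \cite{Li} and the $\imath$Hall algebras of Lu and Wang \cite{LW}.

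The answer to the first question is an infinite sequence of conditions. Poguntke \cite{Pog} proved that the $k$-dimensional Waldhausen construction of an abelian category is $2k$-Segal. We study the conditions one dimension lower. Theorem \ref{thm:horn} identifies the fibres of the first lower $(2k-1)$-Segal map: they are obstructed by a class in $\Ext^2$ and are otherwise torsors under an $\Ext^1$. Theorem \ref{thm:odd} shows that for a finitary hereditary category all lower $(2k-1)$-Segal maps have non-empty fibres, whose cardinalities are products of Euler forms. It also shows that for each $k \geq 2$ non-emptiness is equivalent to heredity. The case $k=1$ is the count behind Reineke's integration map \cite{Rei}. The case $k=2$ contains the comparison of crosses and frames in the proof of Green's theorem, which was put in the language of groupoids by Dyckerhoff \cite{Dyck}; see also \cite{Pen}. Theorem \ref{thm:hermHorn} is the Hermitian version of Theorem \ref{thm:horn} for all $k$, and its case $k=2$ is the coproduct formula for $\Upsilon$.

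\begin{Rem}
We do not treat dualities in characteristic two, exact categories which are not abelian, or the upper odd Segal conditions. Section \ref{sec:hall} depends logically only on Propositions \ref{prop:completion}, \ref{prop:selfdual} and \ref{prop:gamma}, together with the results on Hall algebras quoted there.
\end{Rem}

\section{Higher Waldhausen constructions}

In this section we fix notation and recall two known results.

\subsection{Conventions}

Throughout, $\A$ is an essentially small abelian category. It is called finitary if all groups $\Hom$ and $\Ext^1$ are finite and hereditary if $\Ext^2=0$. When $\A$ has both properties, the Euler form
\[
\langle M, N \rangle = |\Hom(M,N)| \, / \, |\Ext^1(M,N)|
\]
is a bicharacter of $\Gamma = K_0(\A)$. Fibres of functors between groupoids are homotopy fibres. For a function $f$ on a finite groupoid $\mathcal{G}$ we write $\int_{\mathcal{G}} f = \sum_{x \in \pi_0 \mathcal{G}} f(x)/|\Aut(x)|$. The cardinality of $\mathcal{G}$ is $|\mathcal{G}| = \int_{\mathcal{G}} 1$.

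Let $\E(Q,P)$ be the groupoid of extensions $0 \to P \to E \to Q \to 0$, with morphisms inducing the identity on $P$ and $Q$. Its cardinality is $\langle Q,P \rangle^{-1}$.

\subsection{Lower Segal conditions}

Let $X_{\bullet}$ be a simplicial groupoid. For a simplicial complex $\mathcal{K}$ with vertices in $[n]$, let $X_{\mathcal{K}}$ be the $2$-limit of the groupoids $X_I$, $I \in \mathcal{K}$. By a pair we mean a set of the form $\{i,i+1\}$. Let $\LL(n,2k-1)$ be the complex whose facets are the disjoint unions of $k$ pairs, and let $\LL(n,2k)$ be the complex whose facets are the disjoint unions of $\{0\}$ and $k$ pairs. These are the lower triangulations of cyclic polytopes. The functors $X_n \to X_{\LL(n,d)}$, $n \geq d$, are the lower $d$-Segal maps \cite[\S 2]{Pog}.

Fix $k \geq 1$. A diagram on a finite ordinal $I$ is a functor $x \mapsto A_x$ from the poset of tuples $x=(x_0 \leq \cdots \leq x_k)$ in $I$ to $\A$ which vanishes on tuples with a repeated entry.

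\begin{Def}[\cite{Pog}]
The groupoid $\mathcal{S}^{(k)}_I(\A)$ consists of the diagrams on $I$ such that, for every $y=(y_0 < \cdots < y_{k+1})$, the sequence
\begin{equation}
\label{eq:sequence}
0 \to A_{\partial_{k+1} y} \to \cdots \to A_{\partial_1 y} \to A_{\partial_0 y} \to 0
\end{equation}
is exact.
\end{Def}

From now on $X_{\bullet} = \mathcal{S}^{(k)}_{\bullet}(\A)$. For $k=1$ this is the Waldhausen construction. Since isomorphisms can be transported object by object, we may regard an object of $X_{\mathcal{K}}$ as a strictly compatible family of objects of $X_I$, $I \in \mathcal{K}$.

\begin{Thm}[{\cite[Theorem 0.1]{Pog}}]
\label{thm:pog}
The simplicial groupoid $X_{\bullet}$ is $2k$-Segal. In particular, $X_n \to X_{\LL(n,2k)}$ is an equivalence for all $n \geq 2k$.
\end{Thm}

\subsection{Completions of a morphism}

Let $\varphi: L \to L'$ be a morphism with kernel $P$ and cokernel $Q$.

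\begin{Def}
A completion of $\varphi$ is a factorization $L \xrightarrow{u} N \xrightarrow{v} L'$ of $\varphi$ such that $u$ is a monomorphism, $v$ is an epimorphism and $\ker v = u(P)$.
\end{Def}

Equivalently, a completion is a factorization for which $0 \to L \to N \to Q \to 0$ is exact. Completions form a groupoid $\C(\varphi)$. They are Grothendieck's \emph{extensions panach\'ees}. Given $N \in \C(\varphi)$ and $E \in \E(Q,P)$, let $N+E$ be the middle cohomology of
\begin{equation}
\label{eq:baer}
P \to N \oplus E \to Q,
\end{equation}
where both maps are the canonical ones on $N$ and minus the canonical ones on $E$. It is again a completion.

\begin{Prop}[{\cite[Exp.~IX, \S 9.3]{SGA7}}]
\label{prop:completion}
The groupoid $\C(\varphi)$ is non-empty if and only if the class of $0 \to P \to L \to L' \to Q \to 0$ in $\Ext^2(Q,P)$ vanishes. In this case $\Ext^1(Q,P)$ acts simply transitively on $\pi_0 \C(\varphi)$. The automorphisms of a completion $N$ are the maps $1 + jf\rho$, $f \in \Hom(Q,P)$, where $j: P \to N$ and $\rho: N \to Q$ are the canonical maps.
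\end{Prop}

Indeed, $\C(\varphi)$ is the fibre over $L'$ of the pushout functor $\E(Q,L) \to \E(Q, \im \varphi)$, and one applies $\Ext^{\bullet}(Q,-)$ to $0 \to P \to L \to \im \varphi \to 0$.

\section{The odd Segal conditions}

\subsection{Boxes}

A box in $I$ is a sequence of intervals $J_i=[a_i,b_i]$, $0 \leq i \leq k$, with $a_0 \leq b_0 \leq a_1 \leq \cdots \leq b_k$. Its support is its set of endpoints. It is elementary if each $b_i$ is the successor of $a_i$ in $I$. A diagram on $I$ restricts to a commutative cube with vertices $A_x$, $x_i \in \{a_i,b_i\}$. We call the box acyclic if the total complex of this cube is acyclic. For $a_i \leq c \leq b_i$, the total complexes for $[a_i,c]$, $[a_i,b_i]$ and $[c,b_i]$, with the other intervals fixed, form a distinguished triangle. We refer to this as additivity.

\begin{Lem}
\label{lem:boxes}
A diagram on $I$ lies in $X_I$ if and only if all elementary boxes are acyclic. In this case all boxes are acyclic.
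\end{Lem}

\begin{proof}
A box with some $a_i=b_i$ is acyclic. Hence, by additivity, all boxes are acyclic if the elementary ones are. The total complex of the box $J_i = [y_i,y_{i+1}]$ is the sequence \eqref{eq:sequence}, up to signs. Conversely, suppose that these sequences are exact. In an arbitrary box let $i$ be the first index with $b_{i-1} < a_i$. By additivity it suffices to treat the boxes in which $J_i$ is replaced by $[b_{i-1},a_i]$ or by $[b_{i-1},b_i]$. We conclude by descending induction on $i$.
\end{proof}

Now take $A \in X_I$ and only $k$ intervals $J_1, \dots, J_k$, with $a_1 < b_1 \leq a_2 < \cdots < b_k$. For $0 \leq j \leq k$ and $b_j \leq c \leq a_{j+1}$, let $T_j(c)$ be the total complex of the $k$-dimensional cube
\[
x_{i-1} \in \{a_i,b_i\} \;\; (i \leq j), \qquad x_j = c, \qquad x_i \in \{a_i,b_i\} \;\; (i>j),
\]
placed in degrees $j-k, \dots, j$.

\begin{Lem}
\label{lem:heart}
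The complexes $T_j(c)$ are all quasi-isomorphic to one object $F(J_1, \dots, J_k)$ of $\A$, placed in degree zero. Its class in $\Gamma$ is additive under subdivision of each $J_i$.
\end{Lem}

\begin{proof}
For $c<c'$ the map $T_j(c) \to T_j(c')$ is a quasi-isomorphism by Lemma \ref{lem:boxes}. The non-zero terms of $T_{j-1}(a_j)$ and of $T_j(b_j)$ have $(x_{j-1},x_j)=(a_j,b_j)$, so these two complexes agree up to signs. Since $T_0$ lies in non-positive degrees and $T_k$ in non-negative degrees, the first statement follows. The second follows from additivity for $T_0$.
\end{proof}

The object $F(J_1, \dots, J_k)$ depends only on the restriction of $A$ to the endpoints of the $J_i$.

\subsection{Filling the lower horn}

Let $n=2k$ and $e=(0,2,4, \dots, 2k)$. The complex $\Lambda = \LL(2k,2k-1)$ consists of the subsets of $[2k]$ which do not contain all entries of $e$. An object $\xi \in X_{\Lambda}$ therefore determines
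\[
P = F([0,1],[2,3], \dots, [2k-2,2k-1]), \qquad Q = F([1,2],[3,4], \dots, [2k-1,2k]).
\]

\begin{Thm}
\label{thm:horn}
Let $\A$ be any abelian category. Each $\xi \in X_{\Lambda}$ functorially determines a morphism $\varphi: L \to L'$ with kernel $P$ and cokernel $Q$ such that the fibre of $X_{2k} \to X_{\Lambda}$ over $\xi$ is equivalent to $\C(\varphi)$.
\end{Thm}

\begin{proof}
Write $\epsilon_0, \dots, \epsilon_k$ for the unit vectors. Consider a cube of tuples, of any dimension, whose edges are steps $x \to x+\epsilon_i$. Choosing the even value in each direction gives a vertex which contains every even number occurring in the cube. Hence the set of numbers which occur lies in $\Lambda$ unless $e$ is a vertex. Similarly, call $x - \epsilon_i \to x + \epsilon_i$ a jump if $x_i$ is even. The numbers occurring in a jump form a set in $\Lambda$. This remains true after including the midpoint $x$, unless $x=e$.

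It follows that $\xi$ provides the objects $A_x$ for $x \neq e$, the maps for all steps avoiding $e$, and the maps for all jumps. Squares of steps which avoid $e$ commute, and a jump with midpoint different from $e$ is the composition of its two steps.

\emph{Extensions of $\xi$ to a diagram.} The tuples in $[2k]$ form a distributive lattice, so a functor on them is given by maps for the steps which make all squares of steps commute. The covering relations among tuples in a facet $[2k] \setminus \{2i\}$ of $\Lambda$ are steps and jumps. An extension of $\xi$ to a diagram on $[2k]$ is therefore an object $N=A_e$ with maps
\[
u_i : A_{e - \epsilon_i} \to N \quad (1 \leq i \leq k), \qquad v_j : N \to A_{e+\epsilon_j} \quad (0 \leq j \leq k-1),
\]
such that the squares ending or beginning at $e$ commute and $v_j u_i = \varphi_{ji}$. Here $\varphi_{ii}$ is the jump over $e$ and, for $i \neq j$, the map $\varphi_{ji}$ is the composition through $A_{e - \epsilon_i + \epsilon_j}$. Put
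\begin{align*}
L &= \coker \Big( \bigoplus_{i<i'} A_{e-\epsilon_i - \epsilon_{i'}} \to \bigoplus_i A_{e - \epsilon_i} \Big), \\
L' &= \ker \Big( \bigoplus_j A_{e+\epsilon_j} \to \bigoplus_{j<j'} A_{e+\epsilon_j+\epsilon_{j'}} \Big),
\end{align*}
where the maps are the differences of the evident steps.

We claim that $\varphi_{ji}$ and $\varphi_{ji'}$ agree on $A_z$, where $z = e - \epsilon_i - \epsilon_{i'}$. If $j \notin \{i,i'\}$, use the three faces which avoid $e$ of the cube at $z$ with directions $i,i',j$. If $j=i$, use the rectangle at $z$ with sides $2\epsilon_i$ and $\epsilon_{i'}$. It commutes because $2i$ does not occur in it, and its jump starting at $z$ is a composition of two steps. This proves the claim, and the dual claim is proved in the same way. The $\varphi_{ji}$ thus define a morphism $\varphi: L \to L'$, and extensions of $\xi$ to a diagram are the same as factorizations $L \to N \to L'$ of $\varphi$.

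\emph{Exactness.} Fix a factorization. Elementary boxes which avoid $e$ are acyclic. The remaining ones have $J_0=[0,1]$, $J_k=[2k-1,2k]$ and $J_i = [2i-1,2i]$ or $[2i,2i+1]$ for $0<i<k$. If two of them differ only in $J_i$, then their union is a box whose support omits $2i$, and so is acyclic. By additivity the total complexes of the remaining boxes, graded so that $N$ has degree zero, all have the same cohomology $H^{\bullet}$. By Lemma \ref{lem:boxes} the diagram lies in $X_{2k}$ if and only if $H^{\bullet}=0$.

Take the box with $J_i=[2i-1,2i]$ for all $i>0$. Its face $x_0=0$ has $(-1)$st cohomology $\ker(L \to N)$ and $0$th cohomology $\coker(L \to N)$. Its face $x_0=1$ omits $0$ and is quasi-isomorphic to $Q$ by Lemma \ref{lem:heart}. Hence $H^i=0$ for $i \geq 2$, we have $H^{-1} \simeq \ker(L \to N)$, and there is an exact sequence
\begin{equation}
\label{eq:left}
0 \to H^0 \to \coker(L \to N) \to Q \to H^1 \to 0.
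\end{equation}
The map to $Q$ is induced by $N \to L' \to A_{e+\epsilon_0} \to Q$. Dually, the box with $J_i=[2i,2i+1]$ for all $i<k$ shows that $H^i=0$ for $i \leq -2$, that $H^1 \simeq \coker(N \to L')$, and that there is an exact sequence
\begin{equation}
\label{eq:right}
0 \to H^{-1} \to P \to \ker(N \to L') \to H^0 \to 0.
\end{equation}

For the factorization $N=L'$ the second description gives $H^0=H^1=0$, so \eqref{eq:left} shows that $\coker \varphi \simeq Q$. Taking $N=L$, we find in the same way from \eqref{eq:right} that $\ker \varphi \simeq P$. For general $N$, the first description now says that $H^{\bullet}=0$ if and only if $0 \to L \to N \to \coker \varphi \to 0$ is exact, that is, $N$ is a completion.
\end{proof}

\subsection{Hereditary categories}

For $p=(p_1, \dots, p_k)$ with $p_{j+1} \geq p_j+2$ put
\[
F_p = F([p_1,p_1+1], \dots, [p_k,p_k+1]).
\]
These objects are determined by the image of a diagram in $X_{\LL(n,2k-1)}$.

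\begin{Thm}
\label{thm:odd}
Let $\A$ be an abelian category and let $k \geq 1$.
\begin{enumerate}
\item If $\A$ is hereditary, then each lower $(2k-1)$-Segal map of $\mathcal{S}^{(k)}_{\bullet}(\A)$ is essentially surjective. If $\A$ is also finitary, then the fibres of $X_n \to X_{\LL(n,2k-1)}$ have cardinality
\[
\prod_{0 \leq p_1 < q_1 < p_2 < \cdots < p_k < q_k < n} \langle F_q, F_p \rangle^{-1}.
\]
\item If $k \geq 2$ and $X_{2k} \to X_{\Lambda}$ is essentially surjective, then $\A$ is hereditary.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) We may assume that $n \geq 2k$. The facets of $\LL(n,2k)$ are the sets $\sigma_q = \{0, q_1, q_1+1, \dots, q_k, q_k+1\}$, and $\LL(n,2k-1) \subset \LL(n,2k)$. Attach the $\sigma_q$ to $\LL(n,2k-1)$ in order of increasing $\sum_j q_j$. We claim that each is attached along its copy of $\Lambda$.

No two elements of $e_q=\{0,q_1+1, \dots, q_k+1\}$ are adjacent, so $e_q \notin \LL(n,2k-1)$. If $e_q \subset \sigma_{q'}$, then $q'_j \in \{q_j,q_j+1\}$ for all $j$. Hence $e_q$ is not yet present when $\sigma_q$ is attached. On the other hand, $\sigma_q \setminus \{0\}$ lies in $\LL(n,2k-1)$. For $\sigma_q \setminus \{q_j+1\}$, consider its maximal run of consecutive integers ending at $q_j$. If the run starts at $0$, then this face lies in $\LL(n,2k-1)$. Otherwise the run starts at some $q_m$, and adding $q_m-1$ to the face gives a facet $\sigma_{q'}$ with $\sum_j q'_j < \sum_j q_j$. This proves the claim.

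By Theorem \ref{thm:pog}, the map $X_n \to X_{\LL(n,2k-1)}$ is therefore a composition of pullbacks of $X_{2k} \to X_{\Lambda}$, one for each $q$. By Theorem \ref{thm:horn} and Proposition \ref{prop:completion}, each of these is essentially surjective. In the finitary case the $q$th one has fibres of cardinality $\langle F_q, P_q \rangle^{-1}$, where
\[
P_q = F([0,q_1],[q_1+1,q_2], \dots, [q_{k-1}+1,q_k]).
\]
The class of $P_q$ can be computed in any lift to $X_n$. By Lemma \ref{lem:heart} it is the sum of the classes of the $F_p$ with $p_1<q_1< \cdots <p_k<q_k$. The formula follows.

(2) Let $0 \to P \to L \to L' \to Q \to 0$ be any exact sequence and let $W$ be the image of its middle map. Put
\[
p=(0,2,4, \dots, 2k-2), \qquad m=(0,3,5, \dots, 2k-1), \qquad q=(1,3,5,\dots,2k-1),
\]
so that $p \leq m \leq q$. For a tuple $x$ in $[2k]$, let $s(x)$ be the set of those $r \in \{p,m,q\}$ with $x_{j-1} \leq r_j < x_j$ for all $j$. It contains both $p$ and $q$ only if $x=e$. For $x \neq e$ let $A_x$ be $0,P,L,W,L',Q$ according as $s(x)$ is $\varnothing, \{p\}, \{p,m\}, \{m\}, \{m,q\},\{q\}$.

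If $x \leq x'$, then $s(x) \cap s(x')$ is a final segment of $s(x)$ and an initial segment of $s(x')$. When it is non-empty, define $A_x \to A_{x'}$ by the chain $P \to L \to W \to L' \to Q$. Otherwise take the zero map. This is functorial, because $s(x) \cap s(x'') \subset s(x')$ for $x \leq x' \leq x''$ and the chain gives zero between objects with disjoint labels.

Filter a sequence \eqref{eq:sequence} with $y \in \Lambda$ by the labels $p,m,q$. A label occurs either in no term or in exactly two consecutive terms, so each graded piece is exact. We have thus defined an object of $X_{\Lambda}$.

Suppose that it lifts to $X_{2k}$, with $A_e=N$. The sequence \eqref{eq:sequence} for $y=e \cup \{1\}$ ends with $0 \to L \to N \to Q \to 0$, and the map $N \to A_{e+\epsilon_1} = L'$ makes $N$ a completion of the given map $L \to L'$. By Proposition \ref{prop:completion} the given class in $\Ext^2(Q,P)$ is zero.
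\end{proof}

\begin{Ex}
For $k=1$, Theorem \ref{thm:odd} says that the groupoid of filtered objects with given subquotients $F_0, \dots, F_{n-1}$ has cardinality $\prod_{p<q} \langle F_q,F_p \rangle^{-1}$.

For $k=2$, consider the part of $X_4$ on which $A_{012}=A_{234}=0$. It is the groupoid of objects $A_{024}$ with two subobjects, $A_{014}$ and $A_{023}$. The image in $X_{\Lambda}$ is the boundary of the associated $3 \times 3$ diagram of short exact sequences. The factor $\langle Q,P \rangle^{-1}$ is the one in Green's formula.
\end{Ex}

\section{Categories with duality}

From now on $\A$ is finitary, hereditary and $\mathbb{Z}[\frac{1}{2}]$-linear, and is equipped with an exact duality $M \mapsto M^*$. We suppress the given isomorphisms $M \simeq M^{**}$ from the notation. A morphism $\varphi: L \to L^*$ is symmetric if $\varphi^*=\varphi$, and a symmetric form is a symmetric isomorphism. Depending on the duality, this includes orthogonal, symplectic and Hermitian forms. Note that $\langle M^*,N^* \rangle = \langle N,M \rangle$.

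\subsection{Self-dual completions}

The duality induces involutions of $\Hom(P^*,P)$ and $\Ext^1(P^*,P)$. Denoting their eigenspaces by $\pm$, put
\[
\varepsilon(P) = |\Hom(P^*,P)^-| \, / \, |\Ext^1(P^*,P)^+|.
\]
Let $\varphi: L \to L^*$ be symmetric with kernel $P$, so that its cokernel is $P^*$. The duality acts on $\C(\varphi)$ by $(N,u,v) \mapsto (N^*,v^*,u^*)$. The groupoid $\C^h(\varphi)$ of homotopy fixed points consists of symmetric forms $(N,\psi)$ with a monomorphism $u: L \to N$ such that $u^* \psi u = \varphi$ and $u(L)^{\perp} = u(P)$.

Self-dual completions were studied by Bertrand \cite{Ber}, and the function $\varepsilon$ was introduced by Young \cite{Yhall} to count self-dual extensions. We include proofs of the two facts that we need.

\begin{Prop}
\label{prop:selfdual}
We have $|\C^h(\varphi)| = \varepsilon(P)^{-1}$.
\end{Prop}

\begin{proof}
By Proposition \ref{prop:completion} the set $\pi_0 \C(\varphi)$ is a torsor under $\Ext^1(P^*,P)$. The construction \eqref{eq:baer} is self-dual, so $(N+E)^* \simeq N^* + E^*$. Since $2$ is invertible, the fixed points of this affine involution form a torsor under $\Ext^1(P^*,P)^+$.

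Let $N$ represent a fixed point and let $\psi: N \to N^*$ be an isomorphism of completions. Then $\psi j = \rho^*$ and $j^* \psi = \rho$. Hence the isomorphisms of completions $N \to N^*$ are the maps $\psi + \rho^* f \rho$, $f \in \Hom(P^*,P)$. Transposition is an affine involution of this set, so the symmetric ones form a torsor under $\Hom(P^*,P)^+$. As $\rho j=0$, pullback along $1+jf\rho$ adds $\rho^*(f+f^*)\rho$ to each of them. Thus $\Aut(N)$ acts transitively on the symmetric ones, with stabilizer $\Hom(P^*,P)^-$.
\end{proof}

\begin{Prop}
\label{prop:gamma}
The function $\gamma(P) = \langle P^*,P \rangle^{1/2} \varepsilon(P)^{-1}$ defines a homomorphism $\Gamma \to \mathbb{R}_{>0}$.
\end{Prop}

\begin{proof}
Let $0 \to P_1 \to P \to P_2 \to 0$ be exact. Since $\langle P_1^*,P_2 \rangle = \langle P_2^*,P_1 \rangle$, it suffices to prove that
\[
\varepsilon(P) = \varepsilon(P_1) \varepsilon(P_2) \langle P_1^*,P_2 \rangle .
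\]
Write $\mathcal{M}(P)$ for $\C^h(0: P \to P^*)$. This is the groupoid of symmetric forms with Lagrangian $P$. Sending $N$ to $Y_0 = P_1^{\perp}/P_1$ and $Y=N/P_1$ defines a functor
\[
\mathcal{M}(P) \to \mathcal{Z} = \mathcal{M}(P_2) \times_{\E(P_2^*,P_2)} \E(P^*,P_2).
\]
As $\A$ is hereditary, all fibres of $\E(P^*,P_2) \to \E(P_2^*,P_2)$ have cardinality $\langle P_1^*,P_2 \rangle^{-1}$. Hence $|\mathcal{Z}|^{-1} = \varepsilon(P_2) \langle P_1^*,P_2 \rangle$.

Given $(Y_0,Y) \in \mathcal{Z}$, the composition $\varphi: Y^* \to Y_0^* \simeq Y_0 \to Y$ is symmetric with kernel $P_1$. An object of the fibre over $(Y_0,Y)$ is a self-dual completion of $\varphi$, since $Y^* \simeq P_1^{\perp}$. Conversely, let $N \in \C^h(\varphi)$. The kernel of $N \to Y \to P^*$ is the preimage in $Y^*$ of $P_2 \subset Y_0$, which is $P$. So $P \to Y^* \to N$ is a Lagrangian. The fibre is therefore $\C^h(\varphi)$, of cardinality $\varepsilon(P_1)^{-1}$.
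\end{proof}

\subsection{The Hermitian horn}

The duality and the reversal of $[2k]$ define involutions of $X_{2k}$ and $X_{\Lambda}$, sending $A$ to the diagram $x \mapsto A^*_{(2k-x_k, \dots, 2k-x_0)}$. We write $X_{2k}^h$ and $X^h_{\Lambda}$ for the groupoids of homotopy fixed points.

\begin{Thm}
\label{thm:hermHorn}
For every $k \geq 1$ the functor $X^h_{2k} \to X^h_{\Lambda}$ is essentially surjective. Its fibre over $\xi$ has cardinality $\varepsilon(P)^{-1}$, which depends only on the class of $P$ in $\Gamma$.
\end{Thm}

\begin{proof}
The reversal fixes $e$ and exchanges $e - \epsilon_i$ with $e+\epsilon_{k-i}$. A fixed point structure on $\xi$ therefore identifies $L'$ with $L^*$ and makes the morphism $\varphi$ of Theorem \ref{thm:horn} symmetric. The equivalence of that theorem, which sends a diagram to $L \to A_e \to L'$, commutes with the involutions. So the fibre is $\C^h(\varphi)$, and Propositions \ref{prop:selfdual} and \ref{prop:gamma} apply.
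\end{proof}

\begin{Ex}
For $k=2$, the part of $X_4^h$ on which $A_{012}=0$ is the groupoid of symmetric forms $A_{024}$ with an \emph{arbitrary} subobject $A_{014}$. The orthogonal of this subobject is $A_{023}$. By contrast, the $\mathcal{R}_{\bullet}$-construction involves only isotropic subobjects.
\end{Ex}

\section{Applications to Hall algebras}
\label{sec:hall}

We assume in addition that all objects of $\A$ have finite length. Then each object has finitely many subobjects, and each class in $\Gamma$ contains finitely many isomorphism classes. Let $\Gamma_+ \subset \Gamma$ be the monoid of classes of objects and put $(a,b) = (\langle a,b \rangle \langle b,a \rangle)^{1/2}$.

\begin{Ex}
Let $q$ be odd. Our assumptions hold for the following categories:
\begin{enumerate}
\item Representations, or nilpotent representations, over $\mathbb{F}_q$ of a finite quiver with a contravariant involution, with the dualities of \cite{Yhall}.
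\item Finite abelian groups of odd order, with Pontryagin duality and either sign.
\item Semistable vector bundles of slope $\mu$ on a smooth projective curve over $\mathbb{F}_q$, with the duality defined by a line bundle of degree $2\mu$ and either sign.
\end{enumerate}
\end{Ex}

\subsection{The coproduct of the counting function}

The Hall algebra $\HH$ is the $\Gamma_+$-graded space of finitely supported complex functions on the isomorphism classes of $\A$. Its product, coproduct and pairing are
\begin{gather*}
(x * y)(M) = \sum_{U \subset M} \langle M/U,U \rangle^{1/2} x(U) y(M/U), \\
\Delta x (U,V) = \langle V,U \rangle^{1/2} \int_{\E(V,U)} x, \qquad \{x,y\} = \sum_M \frac{x(M)y(M)}{|\Aut(M)|}.
\end{gather*}
The product and the coproduct are adjoint. We write $\Delta x = \sum x' \otimes x''$ with homogeneous factors, $|x|$ for the degree of $x$, and $\delta_M$ for the characteristic function of $M$. Green's theorem \cite{Green} states that
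\[
\Delta(x*y) = \sum (|x''|,|y'|) \, (x' * y') \otimes (x'' * y'').
\]
The duality gives an involution $x^*(M) = x(M^*)$. It preserves the pairing and reverses both the product and the coproduct.

Fix a character $\lambda$ of the Witt group. By this we mean a $\mathbb{C}^{\times}$-valued function on isometry classes of symmetric forms which is multiplicative under orthogonal sums and unchanged by isotropic reduction $N \mapsto P^{\perp}/P$. The basic case is $\lambda=1$. Define elements of the degree completion of $\HH$ by
\[
\mathbf{n}(M) = \sum_{\psi} \lambda(M,\psi), \qquad \Upsilon(M) = \langle M,M \rangle^{1/4} \, \mathbf{n}(M),
\]
where $\psi$ runs over the symmetric forms on $M$. Their homogeneous components $\mathbf{n}_r$ and $\Upsilon_r$ vanish unless $r=r^*$, and $\Upsilon_0=1$. Put $\varsigma(a) = \gamma(a) (a,a+a^*)^{1/2}$.

\begin{Thm}
\label{thm:coproduct}
We have
\begin{align}
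\Delta \mathbf{n} &= \sum_{P,r,s} |\Aut(P)| \, \gamma(p) \, (r,s)^{1/2} \, (\delta_P * \mathbf{n}_r) \otimes (\mathbf{n}_s * \delta_{P^*}), \label{eq:coprodn} \\
\Delta \Upsilon &= \sum_{P,r,s} |\Aut(P)| \, \varsigma(p) \, (r,s)(p,r+s) \, (\delta_P * \Upsilon_r) \otimes (\Upsilon_s * \delta_{P^*}). \label{eq:coprod}
\end{align}
Here $P$ runs over the isomorphism classes of objects, $p \in \Gamma$ is the class of $P$, and $r,s$ run over the self-dual elements of $\Gamma_+$.
\end{Thm}

\begin{proof}
Fix objects $U$ and $V$. Let $\mathcal{G}$ be the groupoid of extensions $0 \to U \to N \to V \to 0$ together with a symmetric form on $N$, so that $\int_{\E(V,U)} \mathbf{n} = \int_{\mathcal{G}} \lambda$. For an object of $\mathcal{G}$, the form identifies $U^{\perp}$ with $V^*$. Its restrictions to $U$ and to $U^{\perp}$ both have kernel $P = U \cap U^{\perp}$. Setting $S = (V^*/P)^*$, we obtain
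\begin{itemize}
\item a subobject $P \subset U$ and a symmetric form on $U/P$,
\item a subobject $S \subset V$ and a symmetric form on $S$, namely the inverse of the form on $S^* = V^*/P$, and
\item an isomorphism $V/S \simeq P^*$.
\end{itemize}
This defines a functor from $\mathcal{G}$ to the finite set of such data.

Fix one set of data. It gives a monomorphism $P \to V^*$. Let $L$ be the pushout of $U \leftarrow P \to V^*$. Let $\varphi: L \to L^*$ be the pullback of the orthogonal sum of the given forms on $L/P = U/P \oplus S^*$. It is symmetric with kernel $P$.

We claim that the fibre of $\mathcal{G}$ over the data is $\C^h(\varphi)$. For $N$ in the fibre we have $L \simeq U + U^{\perp} = P^{\perp}$, so $N \in \C^h(\varphi)$. Conversely, let $N \in \C^h(\varphi)$. The transpose of $V^* \to L \to N$ is an epimorphism $N \to V$ with kernel $(V^*)^{\perp}$. This kernel lies between $P$ and $P^{\perp}=L$, and its image in $L/P$ is the orthogonal of $S^*$. It is therefore $U$, and we have an object of the fibre. The two constructions are mutually inverse.

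On this fibre $\lambda(N) = \lambda(P^{\perp}/P) = \lambda(U/P) \lambda(S)$. Proposition \ref{prop:selfdual} now gives
\[
\int_{\E(V,U)} \mathbf{n} = \sum_{P \subset U, \; S \subset V} \varepsilon(P)^{-1} \, |\Iso(V/S,P^*)| \, \mathbf{n}(U/P) \, \mathbf{n}(S).
\]
Let $r$ and $s$ be the classes of $U/P$ and $S$. We may assume that they are self-dual. Then $\langle p^*,r \rangle = \langle r,p \rangle$, $\langle p^*,s \rangle = \langle s,p \rangle$ and $\langle s,r \rangle = (r,s)$, so that
\[
\varepsilon(P)^{-1} \langle s+p^*,p+r \rangle^{1/2} = \gamma(p) \, (r,s)^{1/2} \, \langle r,p \rangle^{1/2} \langle p^*,s \rangle^{1/2}.
\]
The last two factors are those in the products $\delta_P * \mathbf{n}_r$ and $\mathbf{n}_s * \delta_{P^*}$. This proves \eqref{eq:coprodn}. For $d = p+r+s+p^*$ we have
\[
(d,d)^{1/4} = (r,r)^{1/4} (s,s)^{1/4} \, (r,s)^{1/2} (p,r+s) (p,p+p^*)^{1/2},
\]
and \eqref{eq:coprod} follows.
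\end{proof}

\subsection{The reflection equation}

We use the following presentation of the reduced Drinfeld double $\mathbf{D}$ of the Hall algebra; compare \cite{Xiao}. It is generated by the group algebra of $\Gamma$, with basis $K_a$, an algebra homomorphism $x \mapsto x^+$ from $\HH$ and an algebra antihomomorphism $x \mapsto x^-$ from $\HH$. The relations are $K_a x^{\pm} = (a,|x|)^{\pm 1} x^{\pm} K_a$ and
\begin{multline}
\label{eq:cross}
\sum \{x'',y''\} \, (|y'|,|y'|)^{1/2} \, (y')^- (x')^+ K_{|x''|} \\ = \sum \{x',y'\} \, (|y''|,|y''|)^{1/2} \, K_{-|x'|} (x'')^+ (y'')^-.
\end{multline}
As for any Drinfeld double, multiplication gives a triangular decomposition $\mathbf{D} \simeq \HH \otimes \mathbb{C}[\Gamma] \otimes \HH$. The coproduct of $\mathbf{D}$ satisfies $\Delta_{\mathbf{D}}(x^+) = \sum (x')^+ K_{|x''|} \otimes (x'')^+$.

Let $a$ denote the degree of the two factors which are paired in a term of \eqref{eq:cross}, and put $\tau(a) = (a,a)^{3/2}(a,|x|+|y|)^{-1}$. After division by $(|y|,|y|)^{1/2}$, the relation reads
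\[
\sum \{x'',y''\} \, \tau(a) \, (y')^- K_a (x')^+ = \sum \{x',y'\} \, \tau(a) \, (x'')^+ K_{-a} (y'')^-.
\]
It follows that the formulas
\[
\omega(x^{\pm}) = (x^*)^{\mp}, \qquad \omega(K_a) = K_{-a^*}
\]
define an automorphism $\omega$ of $\mathbf{D}$. Indeed, $\omega$ takes the last relation for $(x,y)$ to that for $(y^*,x^*)$, with its sides exchanged.

Fix an abelian group of weights $\widetilde{\Gamma} \supset \Gamma$ with extensions of the involution, of the character $\gamma$ and of the invariant symmetric bicharacter $(-,-)$, the last two having positive values. A lowest weight module is a $\widetilde{\Gamma}$-graded $\mathbf{D}$-module $V$ such that
\begin{itemize}
\item $x^{\pm}$ has degree $\pm |x|$ and $K_a$ acts on $V_{\mu}$ by $(a,\mu)$, and
\item the weights of $V$ lie in finitely many translates of $\Gamma_+$.
\end{itemize}
Verma modules are examples. For two such modules $V$ and $W$, define operators on $\prod_{\mu,\nu} V_{\mu} \otimes W_{\nu}$ by
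\begin{align*}
\RR &= \kappa \sum_P |\Aut(P)| \, (p,p)^{1/2} \, \delta_P^- \otimes \delta_P^+, \\
\RR^{\omega} &= \kappa^{\omega} \sum_P |\Aut(P)| \, (p,p)^{1/2} \, \delta_P^+ \otimes \delta_{P^*}^+,
\end{align*}
where $\kappa$ and $\kappa^{\omega}$ act on $V_{\mu} \otimes W_{\nu}$ by $(\mu,\nu)$ and $(\mu^*,\nu)^{-1}$, respectively. Only finitely many terms contribute to each component. The operator $\RR$ is the universal $R$-matrix, and $\RR^{\omega} = (\omega \otimes 1) (\RR)$.

\begin{Def}
The $K$-matrix of $(\A,\lambda)$ is the operator $\KK = \zeta \Upsilon^+$ on $\prod_{\mu} V_{\mu}$, where $\zeta$ acts on $V_{\mu}$ by $\zeta(\mu) = \gamma(\mu)^{-1} (\mu,\mu^*)^{-1/2}$.
\end{Def}

It is invertible because $\Upsilon_0=1$. Write $\KK_1 = \KK \otimes 1$ and $\KK_2 = 1 \otimes \KK$. Write $\Delta_{\mathbf{D}}(\KK)$ for the action of $\KK$ on the tensor product, on which $\zeta$ acts through the total weight.

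\begin{Thm}
\label{thm:reflection}
For all lowest weight modules $V$ and $W$ we have
\[
\Delta_{\mathbf{D}}(\KK) = \KK_2 \, \RR^{\omega} \, \KK_1, \qquad \RR \, \KK_2 \, \RR^{\omega} \, \KK_1 = \KK_1 \, \RR^{\omega}_{21} \, \KK_2 \, \RR .
\]
\end{Thm}

\begin{proof}
We omit the superscripts $+$. For self-dual $r$ and $s$ we have
\[
K_s \delta_P K_{p^*} \Upsilon_r = (r,s)(p,r+s) \, \delta_P \Upsilon_r K_{s+p^*}.
\]
Equation \eqref{eq:coprod} therefore says that
\[
\Delta_{\mathbf{D}}(\Upsilon) = \Big( \sum_s K_s \otimes \Upsilon_s \Big) \, \Theta \, (\Upsilon \otimes 1), \qquad \Theta = \sum_P |\Aut(P)| \, \varsigma(p) \, \delta_P K_{p^*} \otimes \delta_{P^*}.
\]
By Proposition \ref{prop:gamma} we have $\zeta(\mu+\nu) = \zeta(\mu)\zeta(\nu) (\mu^*,\nu)^{-1}$. This has two consequences:
\[
\Delta_{\mathbf{D}}(\zeta) = \zeta_1 \zeta_2 \kappa^{\omega}, \qquad \zeta \, \delta_P K_{p^*} \, \zeta^{-1} = \zeta(p) \delta_P.
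\]
Moreover $\kappa^{\omega} (K_s \otimes \Upsilon_s) = (1 \otimes \Upsilon_s) \kappa^{\omega}$, since $s=s^*$. Hence
\[
\Delta_{\mathbf{D}}(\KK) = \zeta_1 \zeta_2 (1 \otimes \Upsilon) \kappa^{\omega} \Theta (\Upsilon \otimes 1) = \KK_2 \, \kappa^{\omega} \zeta_1 \Theta \zeta_1^{-1} \, \KK_1.
\]
As $\varsigma(p) \zeta(p) = (p,p)^{1/2}$, the middle factor is $\RR^{\omega}$. This proves the first identity.

For the second we check that $\RR \, \Delta_{\mathbf{D}}(x) = \Delta_{\mathbf{D}}^{\mathsf{op}}(x) \, \RR$ for $x \in \HH$. Comparing scalars on weight spaces gives $\kappa^{-1} \Delta_{\mathbf{D}}^{\mathsf{op}}(x) \kappa = \sum K_{-|x'|} x'' \otimes x'$. We must therefore show that
\[
\sum |\Aut(P)| \, (p,p)^{1/2} \Big( \delta_P^- x' K_{|x''|} \otimes (\delta_P * x'') - K_{-|x'|} x'' \delta_P^- \otimes (x' * \delta_P) \Big) = 0.
\]
Pairing the second tensor factor with an arbitrary $y \in \HH$ turns this into \eqref{eq:cross}. Since $\RR$ also preserves the total weight, we get $\RR \, \Delta_{\mathbf{D}}(\KK) = \Delta_{\mathbf{D}}^{\mathsf{op}}(\KK) \, \RR$. Now substitute the first identity and its flip.
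\end{proof}

The last step is the standard passage from a coproduct formula to the reflection equation; compare \cite{BK}, \cite{AV}.

\subsection{Quantum symmetric pairs}

A homogeneous element $c \in \HH$ is called cuspidal if $\Delta c = c \otimes 1 + 1 \otimes c$. Equivalently, it has non-zero degree and is orthogonal to all products of two elements of non-zero degree. The pairing is positive definite on real functions, so the cuspidal elements generate $\HH$. For cuspidal $c$ of degree $a$ put $t_c = \{\Upsilon,c\}$ and
\begin{align*}
B_c &= c^- + (a,a)^{-1/2} K_{-a} \big( \varsigma(a) (c^*)^+ + t_c \big), \\
B'_c &= c^- + (a,a)^{-1/2} \big( \varsigma(a^*) (c^*)^+ + t_c \big) K_a.
\end{align*}

\begin{Prop}
\label{prop:intertwine}
For every cuspidal $c$ we have $\Upsilon^+ B_c = B'_c \Upsilon^+$.
\end{Prop}

\begin{proof}
Let $\ell_c(x) = \sum \{x',c\} x''$ and $r_c(x) = \sum \{x'',c\} x'$. For $y=c$, relation \eqref{eq:cross} reads
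\begin{equation}
\label{eq:commutator}
x^+ c^- - c^- x^+ = (a,a)^{-1/2} \big( r_c(x)^+ K_a - K_{-a} \ell_c(x)^+ \big).
\end{equation}
In \eqref{eq:coprod}, the factor $\delta_P * \Upsilon_r$ is orthogonal to $c$ unless $p=0$ or $r=0$, and similarly for $\Upsilon_s * \delta_{P^*}$. Therefore
\begin{equation}
\label{eq:recursion}
\begin{aligned}
\ell_c(\Upsilon) &= \sum_s (a,s) \, \Upsilon_s * \big(t_c + \varsigma(a) c^*\big), \\
r_c(\Upsilon) &= \sum_r (a,r) \, \big(t_c + \varsigma(a^*) c^* \big) * \Upsilon_r.
\end{aligned}
\end{equation}
Substitute these in \eqref{eq:commutator} and use $(a,s) K_{-a} \Upsilon_s^+ = \Upsilon_s^+ K_{-a}$ and $(a,r) \Upsilon_r^+ K_a = K_a \Upsilon_r^+$.
\end{proof}

Let now $\A$ be the category of nilpotent representations over $\mathbb{F}_q$ of a loop-free quiver with contravariant involution. The functions $\delta_{S_i}$ of the simple objects generate the composition algebra $\HH_0 \subset \HH$. It is the positive part of the quantum Kac--Moody algebra of the quiver, specialized at $\sqrt{q}$ \cite{Ringel}, \cite{Green}. Let $\pr: \HH \to \HH_0$ be the orthogonal projection. For a Dynkin quiver it is the identity.

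\begin{Cor}
\label{cor:quiver}
The element $\pr(\Upsilon)$ is the unique element $Y$ of the degree completion of $\HH_0$ which has constant term $1$ and satisfies $Y^+ B_c = B'_c Y^+$ for all $c=\delta_{S_i}$.
\end{Cor}

\begin{proof}
Since $\Delta \HH_0 \subset \HH_0 \otimes \HH_0$, the complement $\HH_0^{\perp}$ is an ideal, so $\pr$ is multiplicative. The maps $\ell_c$ and $r_c$ preserve $\HH_0$. Being adjoint to multiplication by $c$, they also preserve $\HH_0^{\perp}$. Hence $\pr(\Upsilon)$ satisfies \eqref{eq:recursion}. By \eqref{eq:commutator} and the triangular decomposition, the stated relations for $Y$ are equivalent to \eqref{eq:recursion} with $Y$ in place of $\Upsilon$. An element of $\HH_0$ of non-zero degree which is killed by all $\ell_{\delta_{S_i}}$ is orthogonal to $\HH_0$, and so is zero. Uniqueness follows by induction on the degree.
\end{proof}

Up to a scalar, the elements $B_{\delta_{S_i}}$ have the form $F_i + \varsigma_i E_{i^*} K_i^{-1} + \kappa_i K_i^{-1}$. They are the standard generators, together with a subtorus, of the quasi-split quantum symmetric pair attached to the involution \cite{Kolb}. The relations of Corollary \ref{cor:quiver}, rewritten for $Y^{-1}$, are those which define its quasi $K$-matrix \cite{BW}, \cite{BK}, \cite{AV}. So the inverse of the quasi K-matrix, for these parameters, is given by counting symmetric forms.

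\subsection{Periods}

The period of $x \in \HH$ is its integral over the groupoid $\mathcal{R}_0(\A)$ of symmetric forms,
\[
\Per(x) = \sum_{(N,\psi)} \frac{\lambda(N,\psi) \, x(N)}{|\Aut(N,\psi)|} = \{\mathbf{n},x\}.
\]
Since cuspidal elements generate $\HH$, the following formula expresses every period, and hence the $K$-matrix, through the periods of cuspidal elements.

\begin{Cor}
\label{cor:wick}
Let $c_1, \dots, c_m$ be cuspidal of degrees $a_1, \dots, a_m$. Then $\Per(c_1 * \cdots * c_m)$ is the sum, over all $w \in \mathfrak{S}_m$ with $w^2=1$, of
\[
\prod_{w(i)=i} \Big( \Per(c_i) \prod_{\substack{l>i \\ w(l)>i}} (a_i,a_l)^{1/2} \Big) \prod_{w(i)>i} \Big( \gamma(a_i) \{c_i^*,c_{w(i)}\} \prod_{\substack{l>w(i) \\ w(l)>i}} (a_{w(i)},a_l) \Big).
\]
\end{Cor}

\begin{proof}
Let $c$ be cuspidal of degree $a$ and let $x$ be homogeneous. Pairing \eqref{eq:coprodn} with $c \otimes x$ gives
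\[
\Per(c*x) = (a,|x|)^{1/2} \Per(c) \Per(x) + \gamma(a) \Per(r_{c^*}(x)).
\]
By Green's theorem,
\[
r_{c_1^*}(c_2 * \cdots * c_m) = \sum_{j \geq 2} \{c_1^*,c_j\} \prod_{l>j} (a_j,a_l) \; c_2 * \cdots * \widehat{c_j} * \cdots * c_m.
\]
The two terms of the first equation, for $c=c_1$, thus correspond to $w(1)=1$ and $w(1)>1$. The result follows by induction on $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A.~Appel and B.~Vlaar, Universal $K$-matrices for quantum Kac--Moody algebras, \emph{Represent. Theory} 26 (2022).

\bibitem{BK} M.~Balagovi\'c and S.~Kolb, Universal $K$-matrix for quantum symmetric pairs, \emph{J. Reine Angew. Math.} 747 (2019).

\bibitem{BW} H.~Bao and W.~Wang, Canonical bases arising from quantum symmetric pairs, \emph{Invent. Math.} 213 (2018).

\bibitem{Ber} D.~Bertrand, Extensions panach\'ees autoduales, \emph{J. K-Theory} 11 (2013).

\bibitem{Dyck} T.~Dyckerhoff, Higher categorical aspects of Hall algebras, arXiv:1505.06940.

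\bibitem{DK} T.~Dyckerhoff and M.~Kapranov, Higher Segal spaces I, arXiv:1212.3563.

\bibitem{GKT} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, Decomposition spaces, incidence algebras and M\"obius inversion, arXiv:1404.3202.

\bibitem{Green} J.~A.~Green, Hall algebras, hereditary algebras and quantum groups, \emph{Invent. Math.} 120 (1995).

\bibitem{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Kolb} S.~Kolb, Quantum symmetric Kac--Moody pairs, \emph{Adv. Math.} 267 (2014).

\bibitem{Li} Y.~Li, Quiver varieties and symmetric pairs, \emph{Represent. Theory} 23 (2019).

\bibitem{LW} M.~Lu and W.~Wang, Hall algebras and quantum symmetric pairs I: foundations, \emph{Proc. Lond. Math. Soc.} 124 (2022).

\bibitem{Pen} M.~D.~Penney, The universal Hall bialgebra of a double $2$-Segal space, arXiv:1711.10194.

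\bibitem{Pog} T.~Poguntke, Higher Segal structures in algebraic $K$-theory, arXiv:1709.06510.

\bibitem{Rei} M.~Reineke, The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli, \emph{Invent. Math.} 152 (2003).

\bibitem{Ringel} C.~M.~Ringel, Hall algebras and quantum groups, \emph{Invent. Math.} 101 (1990).

\bibitem{SVdB} B.~Sevenhant and M.~Van den Bergh, A relation between a conjecture of Kac and the structure of the Hall algebra, \emph{J. Pure Appl. Algebra} 160 (2001).

\bibitem{Xiao} J.~Xiao, Drinfeld double and Ringel--Green theory of Hall algebras, \emph{J. Algebra} 190 (1997).

\bibitem{Yhall} M.~B.~Young, The Hall module of an exact category with duality, \emph{J. Algebra} 446 (2016).

\bibitem{Yrel} M.~B.~Young, Relative $2$-Segal spaces, \emph{Algebr. Geom. Topol.} 18 (2018).

\end{thebibliography}

\end{document}
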